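\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Existentially closed Banach representations of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that a second countable locally compact group $G$ is exact if and only if the theory of its continuous isometric representations on Banach spaces has a model companion, in the sense of continuous logic.

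  For exact $G$ we also determine the separable models of the companion: they are the representations on the Gurarij space that are faithful modulo $\pm\id$ and act amenably on the extreme points of the dual ball.
  We deduce that $G$ is amenable if and only if all its representations on the Gurarij space that are faithful modulo $\pm\id$ are existentially closed, and compact if and only if they are all conjugate.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

To know that a class of objects is elementary is to have the compactness theorem at one's disposal, but it says little about definable sets.
In order to understand these, one usually turns to the existentially closed members of the class, and asks whether they form an elementary class as well, that is, whether there is a model companion.

When the objects are actions of a fixed group $G$, a positive answer becomes a property of $G$, and one would like to know which (see Hoffmann \cite{Hoffmann} for the general problem).
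This depends a great deal on the structures being acted upon.
\begin{itemize}
\item For vector spaces, the property is coherence of the group algebra, by the theorem of Eklof and Sabbagh \cite{ES} on modules.
\item For Hilbert spaces and countable $G$, there is no obstruction (Berenstein \cite{Berenstein}).
\item For probability spaces and countable $G$, it suffices that $G$ be free (Berenstein, Henson and Ibarluc\'ia \cite{BHI}), or more generally approximately treeable (Goldbring, Seward and Tucker-Drob \cite{GST}).
\end{itemize}

Here we solve the problem for Banach spaces, and for all second countable locally compact groups.
That it can be posed for non-discrete groups is thanks to an idea of Ben Yaacov and Goldbring \cite{BG}, who made continuous unitary representations into metric structures by using one sort for each element of $L^1(G)$.
The same device applies to isometric representations on arbitrary Banach spaces.
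When $G$ is trivial, the model companion is the theory of the Gurarij space (Ben Yaacov and Henson \cite{BH}).
We are not aware of an earlier answer for any infinite group, even $\bZ$.

The property that emerges is \emph{exactness}, which Kirchberg and Wassermann introduced in terms of reduced crossed products of $C^*$-algebras.
Amenable groups, connected groups, hyperbolic groups and countable linear groups are exact, whereas Gromov and Osajda have constructed finitely generated groups that are not (see \cite{BCL} for background).
Call a representation on a real Banach space \emph{projectively faithful} if no $g \neq 1$ acts as $\pm\id$.
We prove the following.
\begin{enumerate}
\item The group $G$ is \emph{exact} if and only if its Banach representations admit a model companion.
  The companion is then complete and eliminates quantifiers (Theorem~\ref{thm:Main}).
\item If $G$ is exact, a separable representation is existentially closed if and only if it is a projectively faithful representation on the Gurarij space whose action on the extreme points of the dual ball is amenable (Theorem~\ref{thm:Structure}).
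\item The group $G$ is \emph{amenable} if and only if all its projectively faithful representations on the Gurarij space are existentially closed (Theorem~\ref{thm:Amenable}).
\item The group $G$ is \emph{compact} if and only if, up to conjugacy, it has only one such representation (Theorem~\ref{thm:Compact}).
\end{enumerate}

The nearest results that we know of belong to operator algebras.
Buss, Echterhoff and Willett \cite{BEW} characterise exactness by the amenability of actions on $G$-injective $C^*$-algebras, and Bearden and Crann \cite{BC} relate amenable actions to a weak expectation property for $L^1(G)$-modules.
The link between injectivity and amenability in item (ii) is of the same nature.
The recent preprint \cite{Ultra} characterises exactness through reduced crossed products of ultrapowers of $G$-$C^*$-algebras.
Our proof of item (i) uses no operator algebras.
It relies on the equivalence of exactness with property~A, completed for locally compact groups by Brodzki, Cave and Li \cite{BCL}, and on Elek's combinatorial description of the failure of property~A \cite{Elek}.
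Regarding item (iv), Doucha and Malicki \cite{DM} showed that an infinite countable group has no comeagre conjugacy class of representations on the Gurarij space.

We set up the structures in Section~\ref{sec:Structures}, and translate existential closedness into a statement about norms in Section~\ref{sec:EC}.
In Section~\ref{sec:Exact} we show that over an exact group, local solutions to a system of norm conditions can be glued together.
In Section~\ref{sec:NonExact} we construct, for every non-exact group, a single finite system for which this fails.
Section~\ref{sec:Gurarij} describes the separable existentially closed representations, and Section~\ref{sec:Amenable} specialises the description to amenable and to compact groups.

\section{Banach representations as metric structures}
\label{sec:Structures}

Throughout, scalars are real, and $G$ is a second countable locally compact group with left Haar measure $dg$ and modular function $\Delta$.
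Thus
\begin{gather*}
  \int f(gs)\, dg = \Delta(s)^{-1} \int f(g)\, dg, \qquad \int f(g^{-1}) \Delta(g)^{-1}\, dg = \int f(g)\, dg.
\end{gather*}
We fix a compatible left-invariant metric $d$ on $G$ whose closed balls are compact (one exists by Struble's theorem).
We write $|g| = d(1,g)$ and $V_r = \{g : |g| \leq r\}$.
We also fix an approximate identity $(e_n)$ of $L^1(G)$, consisting of probability densities in $C_c(G)$ whose supports shrink to $1$.

A \emph{representation} is a Banach space $X$ with a continuous action of $G$ by linear isometries, and an \emph{embedding} is an equivariant linear isometry.
All contractions are understood to be linear.
The measure algebra $M(G) \supseteq L^1(G)$ acts on $X$ by $\mu x = \int gx\, d\mu(g)$, and equivariant contractions between representations commute with this action.
We let $X_1$ denote the unit ball of $X$, and $B(X)$ the unit ball of $X^*$ with the weak$^*$ topology.
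The group acts continuously on $B(X)$, on the right, by $(\varphi g)(x) = \varphi(gx)$.

\begin{dfn}
  The structure $\cM(X)$ has a sort $S_a = \overline{aX_1}$ for each $a \in L^1(G)$.
  For all variables $v_1,\ldots,v_n$, of any sorts, and all $\mu_1,\ldots,\mu_n \in M(G)$, it has a predicate for $\|\sum \mu_k v_k\|$.
\end{dfn}

The sorts are those of \cite{BG}.
The bounds and Lipschitz constants of the predicates are independent of $X$, so all these structures share a language.
Let $T_G$ consist of the following axioms, in which $t$ ranges over formal sums $\sum \mu_k v_k$, free variables are universally quantified, and $e \in L^1(G)$ has norm one.
\begin{align*}
  \tag{Norm} & \|\cdot\| \text{ is a semi-norm on formal sums,} \quad d(v,w) = \|v-w\|, \\
  \tag{Mod} & \|\mu t\| \leq \|\mu\| \|t\|, \\
  \tag{Cont} & \sup_{v \in S_a} \|\mu v\| \leq \|\mu * a\|, \\
  \tag{Ball} & \inf_{w \in S_a} \|at - w\| \leq \|a\| \max(\|t\|-1,0), \\
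  \tag{Dense} & \sup_{v \in S_a} \inf_{w \in S_e} \|v - aw\| \leq \|a - a*e\|.
\end{align*}

\begin{prp}
  The models of the $\forall\exists$-theory $T_G$ are, up to isomorphism, the structures $\cM(X)$.
  Embeddings $\cM(X) \to \cM(Y)$ correspond exactly to embeddings $X \to Y$.
\end{prp}
\begin{proof}
  Every $\cM(X)$ satisfies the axioms.
  Given a model, form the free $M(G)$-module over the disjoint union of its sorts, and let $X$ be its separated completion.
  By (Mod), $X$ is a contractive $M(G)$-module, so $G$ acts on it isometrically through Dirac measures.
  For $v \in S_a$, axiom (Cont) says that $\mu * a \mapsto \mu v$ extends to a contractive module map from $\overline{M(G)*a} \subseteq L^1(G)$ to $X$.
  On its range, the action of $G$ is continuous and integrates to that of $M(G)$, because this is so in $L^1(G)$.
  These ranges span a dense subspace, so the same holds on $X$.

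  Each sort is complete, and hence is a closed subset of $X$.
  Axiom (Ball) gives $aX_1 \subseteq S_a$.
  Since $S_{e_n} \subseteq X_1$ by (Cont), axiom (Dense) gives $S_a \subseteq \overline{aX_1}$.
  Finally, an embedding of structures preserves the norms of all formal sums, so it extends uniquely to an embedding of representations, and the converse is clear.
\end{proof}

Call a bounded family of vectors $x_i \in X_i$ \emph{equicontinuous} if $\sup_i \|gx_i - x_i\| \to 0$ as $g \to 1$.
Given an ultrafilter $\cU$, the classes $[x_i]$ of such families form a subspace of the Banach space ultraproduct.
It is closed, since representatives may be rescaled so that $\|x_i\| \leq \|[x_i]\|$ for all $i$, and absolutely convergent series can then be summed coordinatewise.
A family with $x_i \in S_a$ for a common $a$ is equicontinuous, and every equicontinuous family is the uniform limit of the families $(e_n x_i)_i$.
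Hence this subspace is the representation associated with $\prod_\cU \cM(X_i)$, and $\mu[x_i] = [\mu x_i]$ in it (compare \cite{CCS,BG}).
It is the only ultraproduct that we use.
We denote it by $\prod_\cU X_i$, or by $X^\cU$ in the case of an ultrapower.

\section{Existential closedness}
\label{sec:EC}

We require two ways of producing extensions.
First, let $X \subseteq Y$ be representations and $q\colon X \to Z$ an equivariant contraction.
The \emph{pushout}
\begin{gather*}
  (Y \oplus_1 Z) \big/ \{(x,-qx) : x \in X\}
\end{gather*}
is a representation in which $Z$ embeds.
If $q$ is an embedding, then $Y$ embeds as well, so representations can be amalgamated.

Second, let $G$ and $M(G)$ act on bounded Borel functions on $G$ by
\begin{gather*}
  (hf)(g) = f(gh), \qquad (\mu f)(g) = \int f(gh)\, d\mu(h).
\end{gather*}
For a set $D$, let $I(D)$ be the space of bounded functions $f$ on $D \times G$ such that $\|hf - f\|_\infty \to 0$ as $h \to 1$, the action being in the second variable.
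This is a representation, which we denote by $I$ when $D$ is a point.
If $f$ is merely bounded, and Borel in the second variable, then $af \in I(D)$ for all $a \in L^1(G)$.
For $\varphi \in B(X)$, the formula
\begin{gather*}
  x^\varphi(g) = \varphi(gx)
\end{gather*}
defines an equivariant contraction $X \to I$.
In particular, every extension $X \supseteq I$ admits an equivariant contractive retraction onto $I$: take for $\varphi$ a Hahn--Banach extension of evaluation at $1$.

A \emph{term} over $X$ is an expression $t(v) = x + \sum_{k \leq n} a_k v_k$, with $x \in X$ and \emph{coefficients} $a_k \in M(G)$.
We say that $X$ is \emph{existentially closed}, or \emph{e.c.}, if $\cM(X)$ is an existentially closed model of $T_G$.

\begin{lem}
  \label{lem:EC}
  The following are equivalent for a representation $X$.
  \begin{enumerate}
  \item $X$ is e.c.
  \item Every extension of $X$ embeds over $X$ in an ultrapower of $X$.
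  \item For all terms $t_1,\ldots,t_m$ over $X$, every extension $Y \supseteq X$, $y \in Y^n$ and $\eps > 0$, there is $z \in X^n$ such that $\bigl| \|t_j(z)\| - \|t_j(y)\| \bigr| \leq \eps$ for all $j$.
  \item The same holds for terms with coefficients in $C_c(G)$, with $y \in Y_1^n$ and $z \in X_1^n$.
  \end{enumerate}
\end{lem}
\begin{proof}
  That (i) implies (ii) is general model theory.
  Given (ii), we obtain (iii) by choosing representatives for the $y_k$.
  Given (iii), we obtain (iv) by adding the $v_k$ to the list of terms and rescaling.
  Finally, (iv) extends by density to coefficients in $L^1(G)$.
  Since $aY_1$ is dense in the sort $S_a$ of $\cM(Y)$, it then says that the values of finitely many atomic formulas over $\cM(X)$ at a tuple of $\cM(Y)$ are approximately attained in $\cM(X)$.
  This is (i).
\end{proof}

\begin{fct}
  \label{fct:Companion}
  Let $T$ be a $\forall\exists$-theory in continuous logic.
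  Every model of $T$ embeds in an e.c.\ one, and an elementary substructure of an e.c.\ model is e.c.
  The theory $T$ has a model companion if and only if its e.c.\ models are closed under ultraproducts, and they are then exactly the models of the companion.
  The companion is complete if models of $T$ can be jointly embedded, and eliminates quantifiers if they can be amalgamated over common substructures.
\end{fct}
\begin{proof}
  These are standard, with the same proofs as in classical logic; see \cite{BBHU,Usvyatsov,FGHS}.
\end{proof}

Both extra conditions hold for $T_G$, since a common substructure of $\cM(X)$ and $\cM(Y)$ generates a common subrepresentation of $X$ and $Y$.

Let us also note that a separable representation has a separable e.c.\ extension.
Indeed, embed it in an e.c.\ representation $X$.
Since $L^1(G)$ is separable, closing off countably many times yields an intermediate separable $X'$ which satisfies (iv) with respect to the extension $X \supseteq X'$.
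By amalgamation, it satisfies (iv) with respect to every extension.

\section{Exact groups}
\label{sec:Exact}

Fix a maximal set $\Lambda \subseteq G$ of points at mutual distance at least $1$.
Then $G = \Lambda V_1$, and for each $r$, the number of points of $\Lambda$ in a ball of radius $r$ is bounded independently of the centre.
The reader may take the following as the definition of exactness.

\begin{fct}
  \label{fct:Exact}
  The group $G$ is exact if and only if $\Lambda$ has \emph{property A}: for all $R,\eps > 0$ there are $R' > 0$ and probability measures $(\xi_\lambda)_{\lambda \in \Lambda}$ on $\Lambda$, such that $\xi_\lambda$ is supported in $\lambda V_{R'}$, and $\|\xi_\lambda - \xi_{\lambda'}\|_1 \leq \eps$ whenever $d(\lambda,\lambda') \leq R$.
\end{fct}
\begin{proof}
  Exactness is equivalent to amenability at infinity by the main theorem of \cite{BCL}.
  This is equivalent to property A for $(G,d)$ by \cite[Corollary~2.9]{DL}, and hence for $\Lambda$ by \cite[Lemma~2.2]{Roe}.
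\end{proof}

Say that a countable Borel partition of unity $(p_\alpha)$ on $G$ is \emph{$(R,\eps)$-slow} if
\begin{gather*}
  \sum_\alpha |p_\alpha(gh) - p_\alpha(g)| \leq \eps \qquad \text{for all } g \in G,\ h \in V_R.
\end{gather*}
If $G$ is exact, then for all $R,\eps$ there is an $(R,\eps)$-slow partition $(p_\lambda)_{\lambda \in \Lambda}$ with $p_\lambda$ supported in $\lambda V_{R'}$, for some $R'$.
To see this, choose a Borel map $\tau\colon G \to \Lambda$ with $d(g,\tau(g)) \leq 1$, apply Fact~\ref{fct:Exact} with $R+2$, and let $p_\lambda(g) = \xi_{\tau(g)}(\lambda)$.

\begin{lem}
  \label{lem:Glue}
  Let $t_j(v) = x_j + \sum_k a_{jk} v_k$ be terms over $Y$, where the $a_{jk} \in C_c(G)$ are supported in $V_R$ and $\sum_k \|a_{jk}\| \leq K$ for all $j$.
  Let $y \in Y_1^n$, and let $(p_\alpha)$ be $(R,\eps/K)$-slow.
  Assume that $f_j\colon G \to \bR$ and $\psi_\alpha \in B(Y)$ satisfy $|f_j - x_j^{\psi_\alpha}| \leq \eps$ wherever $p_\alpha > 0$.
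  Then the functions $\eta_k = \sum_\alpha p_\alpha\, y_k^{\psi_\alpha}$ take values in $[-1,1]$, and
  \begin{gather*}
    \Bigl| f_j + \sum_k a_{jk} \eta_k - \sum_\alpha p_\alpha\, t_j(y)^{\psi_\alpha} \Bigr| \leq 2\eps
  \end{gather*}
  everywhere on $G$.
  In particular, $|f_j + \sum_k a_{jk}\eta_k| \leq \|t_j(y)\| + 2\eps$.
\end{lem}
\begin{proof}
  We have $|f_j - \sum_\alpha p_\alpha x_j^{\psi_\alpha}| \leq \eps$.
  In the expression
  \begin{gather*}
    \sum_k (a_{jk}\eta_k)(g) = \sum_k \int a_{jk}(h) \sum_\alpha p_\alpha(gh)\, y_k^{\psi_\alpha}(gh)\, dh,
  \end{gather*}
  replacing $p_\alpha(gh)$ with $p_\alpha(g)$ changes the value by at most $\eps$.
  The result of this replacement is $\sum_\alpha p_\alpha(g) \bigl(\sum_k a_{jk} y_k\bigr)^{\psi_\alpha}(g)$.
\end{proof}

\begin{prp}
  \label{prp:Exact}
  If $G$ is exact, then every ultraproduct of e.c.\ representations is e.c.
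\end{prp}
\begin{proof}
  Let $X = \prod_\cU X_i \subseteq Y$, with each $X_i$ e.c.
  We verify condition (iv) of Lemma~\ref{lem:EC} for terms $t_j(v) = x_j + \sum_k a_{jk}v_k$, a tuple $y \in Y_1^n$ and $\eps > 0$.
  Let $r_j = \|t_j(y)\|$, and choose $\chi_j \in B(Y)$ with $\chi_j(t_j(y)) = r_j$.
  Represent each $x_j$ by an equicontinuous family $(x_{j,i})_i$, and let $t_{j,i}$ be the corresponding term over $X_i$.
  With $R$ and $K$ as in Lemma~\ref{lem:Glue}, choose an $(R,\eps/K)$-slow partition $(p_\lambda)$ with $p_\lambda$ supported in $\lambda V_{R'}$.
  Choose also $e$ in the approximate identity such that $\sum_k \|a_{jk} * e - a_{jk}\| \leq \eps$ for all $j$.

  Say that $\varphi \in B(X_i)$ and $\psi \in B(Y)$ \emph{match} if
  \begin{gather*}
    |\varphi(gx_{j,i}) - \psi(gx_j)| \leq \eps \qquad \text{for all $j$ and all } g \in V_{2R'}.
  \end{gather*}
  We claim that for $\cU$-many $i$, every $\varphi \in B(X_i)$ has a match, and so does every $\chi_j$.
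  Any family $\varphi_i \in B(X_i)$ defines a functional $\varphi \in B(X)$, by $\varphi([u_i]) = \lim_\cU \varphi_i(u_i)$.
  By equicontinuity, $\varphi_i(gx_{j,i}) \to_\cU \varphi(gx_j)$ uniformly on $V_{2R'}$.
  Hence $\cU$-many $\varphi_i$ match a Hahn--Banach extension of $\varphi$.
  As the family was arbitrary, this proves the first half of the claim.
  The functionals $\varphi$ obtained in this fashion form a symmetric, convex and norming subset of $B(X)$, which is therefore dense.
  One of them is thus within $\eps/2$ of $\chi_j$ on the compact set $\bigcup_l V_{2R'} x_l$, which proves the second half.

  Fix such an $i$, and let $D$ be the set of matching pairs.
  For $(\varphi,\psi) \in D$ and $\lambda \in \Lambda$, define $\psi_\lambda \in B(Y)$ as follows.
  If $|\lambda| \leq R'$, let $\psi_\lambda = \psi$.
  Otherwise, choose a match $\psi'$ for $\varphi\lambda$, and let $\psi_\lambda = \psi'\lambda^{-1}$.
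  In either case, $|x_{j,i}^\varphi - x_j^{\psi_\lambda}| \leq \eps$ on $\lambda V_{R'}$.
  Lemma~\ref{lem:Glue} provides Borel functions $\eta_k \colon G \to [-1,1]$ such that $x_{j,i}^\varphi + \sum_k a_{jk}\eta_k$ is bounded in absolute value by $r_j + 2\eps$.
  Moreover, its value at $1$ is within $2\eps$ of $\psi(t_j(y))$, because $p_\lambda(1) > 0$ implies $\psi_\lambda = \psi$.

  Letting the pair vary, we view $\eta_k$ as a function on $D \times G$, so that $e\eta_k \in I(D)_1$.
  Since every $\varphi$ has a match, the maps $x \mapsto x^\varphi$ combine to an embedding $X_i \subseteq I(D)$.
  Since $\chi_j$ has a match, $\|t_{j,i}(e\eta)\|$ is within $3\eps$ of $r_j$.
  Now $X_i$ is e.c., so there is a tuple $z_i$ in its unit ball for which each $\|t_{j,i}(z_i)\|$ is within $4\eps$ of $r_j$.
  The family $(ez_i)$ is equicontinuous, and $z = [ez_i] \in X_1^n$ satisfies $\bigl| \|t_j(z)\| - r_j \bigr| \leq 5\eps$ for all $j$.
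\end{proof}

\section{Non-exact groups}
\label{sec:NonExact}

Given $R$, we view each subset of $\Lambda$ as a graph, in which two distinct points are joined if their distance is at most $R$.
Degrees are bounded in terms of $R$.
The next lemma is Elek's theorem \cite{Elek} that uniform local amenability implies property A, which rests on a lemma of Romero, Wrochna and \v{Z}ivn\'y \cite{RWZ}.
As it is stated there for graphs rather than for metric spaces, we include the argument.

\begin{lem}
  \label{lem:Elek}
  Assume that $G$ is not exact.
  Then there are $R,c > 0$ and non-empty finite sets $F_n \subseteq \Lambda$, such that every $H \subseteq F_n$ of $d$-diameter at most $n$ is joined to $F_n \setminus H$ by at least $c|H|$ edges.
\end{lem}
\begin{proof}
  Assume the conclusion fails.
  By removing one piece at a time, we see that for all $R,c$ there is $n$ such that every finite $F \subseteq \Lambda$ can be partitioned into sets of diameter at most $n$, cutting at most $c|F|$ edges.

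  Fix $R$ and $\eps$, and let $\delta$ bound the degrees.
  Choose integers $L,M \geq 2$, and then $c > 0$, such that $2\delta/L + 1/M + 2cL^M \leq \eps$, and take the corresponding $n$.
  Let $w$ be a positive weight on the edges of a finite set $F$, of total mass $1$.
  We claim that some partition of $F$ into sets of diameter at most $n$ cuts a weight of at most $\eps$.

  Isolated vertices may be ignored.
  Let $w(v)$ be the total weight of the edges at $v$, so $\sum_v w(v) = 2$, and call $\lfloor \log_L w(v) \rfloor$ the level of $v$.
  If the level of $u$ exceeds that of a neighbour $v$ by two or more, then the edge $uv$ weighs at most $w(u)/L$.
  Such edges weigh at most $2\delta/L$ in total.
  Group the levels into blocks of $M$ consecutive integers.
  For one of the $M$ ways of doing so, the remaining edges between different blocks weigh at most $1/M$ in total.
  Finally, partition the set $F'$ of vertices of each block, cutting at most $c|F'|$ edges.
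  The weights of any two vertices of $F'$ have ratio at most $L^M$, so these edges weigh at most $cL^M \sum_{v \in F'} w(v)$.
  Summing over the blocks proves the claim.

  By the minimax theorem, there is a random partition of $F$ into sets of diameter at most $n$, which cuts each edge with probability at most $\eps$.
  Let $\xi_\lambda$ be the expectation of the uniform measure on the piece containing $\lambda$.
  It is supported in $\lambda V_n$, and $\|\xi_\lambda - \xi_{\lambda'}\|_1 \leq 2\eps$ for neighbours.
  Taking a pointwise cluster point as $F$ increases to $\Lambda$, we obtain property A, a contradiction.
\end{proof}

We shall express this local expansion by the existence of bounded flows, as Block and Weinberger \cite{BW} do for non-amenability.
Locally, $F_n$ carries a bounded flow of divergence $1$, whereas on a finite graph the total divergence of any flow is zero.
What needs to be done is to encode this in finitely many norm conditions, whose coefficients do not depend on $n$.

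\begin{prp}
  \label{prp:NonExact}
  Assume that $G$ is not exact.
  Let $X \supseteq I$ be any extension, and $\cU$ a non-principal ultrafilter on $\bN$.
  Then $X^\cU$ is not e.c.
\end{prp}
\begin{proof}
  Take $R$, $c$ and $F_n$ from Lemma~\ref{lem:Elek}, and let $\rho = R+1$.
  Let $m$ be the Haar measure of $V_{2\rho+2}$.
  Let $N \geq 1$ bound the number of ordered pairs of neighbours $(\lambda,\lambda')$ in $\Lambda$ with $\lambda$ in any given ball of radius $2\rho+1$.
  Fix a continuous probability density $b$ supported in $V_1$.
  We write $(L_h f)(g) = f(h^{-1}g)$, noting that $L_h$ commutes with our action on functions.
  Finally, let $\partial_s = \delta_1 - \Delta(s)\delta_s \in M(G)$.
  Then $\int \partial_s f\, dg = 0$ for every bounded Borel $f$ of compact support.

  \emph{Encoding one edge.}
  For $h \in V_R$, the function $f = b - L_h b$ is supported in $V_\rho$ and has integral zero.
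  Let $u_s(g) = \Delta(s)^{-1} f(g)\, b(gs^{-1})$.
  It is supported in $V_\rho$, and vanishes unless $s \in V_{\rho+1}$.
  We have
  \begin{gather*}
    \int u_s(g)\, ds = f(g), \qquad \int \Delta(s)\, u_s(gs)\, ds = b(g) \int f(gs)\, ds = 0.
  \end{gather*}
  Thus $f = \int \partial_s u_s\, ds$.
  The integrand is continuous in $s$ for the uniform norm, so the integral is a uniform limit of Riemann sums.
  In addition, the set $\{b - L_h b : h \in V_R\}$ is compact in that norm.
  We can therefore find a finite set $\Sigma \subseteq V_{\rho+1}$, and continuous functions $u^h_s$ supported in $V_\rho$, for $h \in V_R$ and $s \in \Sigma$, \emph{only finitely many of which are distinct}, such that
  \begin{gather}
    \label{eq:Edge}
    \Bigl\| b - L_h b - \sum_{s \in \Sigma} \partial_s u^h_s \Bigr\|_\infty \leq \frac{c}{2mN}.
  \end{gather}
  The function inside the norm is supported in $V_{2\rho+1}$.

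  \emph{Local solutions.}
  Let $x_n = \sum_{\lambda \in F_n} L_\lambda b$.
  Fix $\gamma \in G$, and let $H = F_n \cap \gamma V_{n/2}$.
  There is an antisymmetric function $J$ on $F_n \times F_n$, supported on the edges, such that $|J| \leq 1/c$ and
  \begin{gather*}
    \dv J(\lambda) := \sum_{\lambda'} J(\lambda,\lambda') = 1 \qquad \text{for all } \lambda \in H.
  \end{gather*}
  Indeed, give each edge capacity $1/c$, join a source to each point of $H$ with capacity $1$, and take $F_n \setminus H$ as the sink.
  A cut which leaves $H' \subseteq H$ on the side of the source has capacity at least $|H \setminus H'| + |H'| = |H|$, so the max-flow min-cut theorem provides $J$.
  Define
  \begin{gather*}
    y_s^{n,\gamma} = \frac{1}{2} \sum_{\lambda,\lambda'} J(\lambda,\lambda')\, L_\lambda u_s^{\lambda^{-1}\lambda'},
  \end{gather*}
  the sum being over ordered pairs of neighbours in $F_n$.
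  We have
  \begin{gather*}
    \frac{1}{2} \sum_{\lambda,\lambda'} J(\lambda,\lambda') (L_\lambda b - L_{\lambda'} b) = \sum_\lambda \dv J(\lambda)\, L_\lambda b,
  \end{gather*}
  and the right hand side agrees with $x_n$ on $\gamma V_{n/2-1}$.
  By \eqref{eq:Edge} and the choice of $N$,
  \begin{gather}
    \label{eq:Local}
    \Bigl| x_n - \sum_{s \in \Sigma} \partial_s y_s^{n,\gamma} \Bigr| \leq \frac{1}{2m} \qquad \text{on } \gamma V_{n/2-1}.
  \end{gather}
  At any point, at most $N$ summands of $y_s^{n,\gamma}$ are non-zero, and all of them are bounded multiples of left translates of finitely many functions in $C_c(G)$.
  Hence, as $n$ and $\gamma$ vary, the $y_s^{n,\gamma}$ form an equicontinuous family in $I$, bounded by some $C > 0$.
  Let
  \begin{gather*}
    w_n(g) = C \min\bigl(1, d(g, F_nV_\rho)\bigr).
  \end{gather*}
  Since $y_s^{n,\gamma}$ is supported in $F_nV_\rho$, we have $\|y_s^{n,\gamma} \pm w_n\| \leq C$.
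  The sequences $(x_n)$ and $(w_n)$ are bounded and equicontinuous, and define elements $x,w \in I^\cU \subseteq X^\cU$.

  \emph{A solution in an extension.}
  Let $D = G^\bN$, and embed $I^\cU$ in $I(D)$ by sending $[f_n]$ to the function $((\gamma_n),g) \mapsto \lim_\cU f_n(\gamma_n g)$.
  Define $y_s \in I(D)$ by
  \begin{gather*}
    y_s((\gamma_n),g) = \lim_\cU y_s^{n,\gamma_n}(\gamma_n g).
  \end{gather*}
  Each $g$ lies in $V_{n/2-1}$ for all large $n$, so \eqref{eq:Local} yields
  \begin{gather*}
    \|y_s \pm w\| \leq C, \qquad \Bigl\| x - \sum_{s \in \Sigma} \partial_s y_s \Bigr\| \leq \frac{1}{2m}.
  \end{gather*}
  Amalgamating $I(D)$ with $X^\cU$ over $I^\cU$, we find a solution to this system in an extension of $X^\cU$.

  \emph{No approximate solution in the ultrapower.}
  Assume that $X^\cU$ is e.c., and let $\eps > 0$.
  Apply Lemma~\ref{lem:EC}(iii), pass to a suitable coordinate $n$, and apply the retraction $X \to I$.
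  We obtain $z_s \in I$ such that
  \begin{gather*}
    \|z_s \pm w_n\| \leq C + \eps, \qquad \Bigl\| x_n - \sum_{s \in \Sigma} \partial_s z_s \Bigr\| \leq \frac{1}{2m} + \eps.
  \end{gather*}
  Outside $F_nV_{\rho+1}$ we have $w_n = C$, and therefore $|z_s| \leq \eps$.
  Let $z'_s$ agree with $z_s$ on $F_nV_{\rho+1}$ and vanish elsewhere.
  The function $x_n - \sum_s \partial_s z'_s$ has integral $|F_n|$.
  It is supported in $F_nV_{2\rho+2}$, a set of measure at most $m|F_n|$.
  It follows that
  \begin{gather*}
    1 \leq m \Bigl( \frac{1}{2m} + \eps + \eps \sum_{s \in \Sigma} \|\partial_s\| \Bigr),
  \end{gather*}
  which is false when $\eps$ is small.
\end{proof}

\begin{thm}
  \label{thm:Main}
  The following are equivalent for a second countable locally compact group $G$.
  \begin{enumerate}
  \item $G$ is exact.
  \item The e.c.\ representations of $G$ are closed under ultraproducts.
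  \item $T_G$ has a model companion.
  \item There is an e.c.\ representation of $G$ all of whose ultrapowers are e.c.
  \end{enumerate}
  When they hold, the model companion is complete and eliminates quantifiers.
\end{thm}
\begin{proof}
  Proposition~\ref{prp:Exact} shows that (i) implies (ii).
  Proposition~\ref{prp:NonExact}, applied to an e.c.\ extension of $I$, gives the converse.
  The equivalence of (ii) and (iii), as well as the last assertion, follow from Fact~\ref{fct:Companion}, and (ii) clearly implies (iv).

  Let $X$ be as in (iv), and let $T$ be the complete theory of $\cM(X)$.
  Every model of $T$ embeds elementarily in an ultrapower of $\cM(X)$, and so is e.c.
  By Robinson's test, $T$ is model complete.
  Every representation $Y$ embeds in $X \oplus_1 Y$, and hence in an ultrapower of $X$.
  Therefore $T$ is a model companion of $T_G$.
\end{proof}

When $G$ is discrete, one would more naturally use the unit ball as the only sort, with a symbol for each group element.
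This changes neither the ultraproducts nor, by Lemma~\ref{lem:EC}(ii), the e.c.\ models, so the equivalence holds in that language as well.

\section{Representations on the Gurarij space}
\label{sec:Gurarij}

A separable Banach space $X$ is a \emph{Gurarij space} if for every finite-dimensional subspace $A \subseteq X$, every finite-dimensional normed space $A' \supseteq A$ and every $\eps > 0$, there is a linear map $u\colon A' \to X$ such that
\begin{gather}
  \label{eq:Gurarij}
  (1-\eps)\|z\| \leq \|uz\| \leq \|z\| \quad (z \in A'), \qquad \|ux - x\| \leq \eps\|x\| \quad (x \in A).
\end{gather}
For separable $X \neq 0$, let $E$ denote the set of extreme points of $B(X)$.
It is a symmetric $G_\delta$ subset of a compact metrisable space.
A function or a signed measure on $E$ is \emph{odd} if $\varphi \mapsto -\varphi$ changes its sign, and \emph{even} if it is invariant under this map.
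We view each $x \in X$ as the odd function $\varphi \mapsto \varphi(x)$.

\begin{fct}
  \label{fct:Gurarij}
  There is a unique Gurarij space $X$ up to isometry.
  For this space, $E$ is dense in $B(X)$, and $m \mapsto \int \varphi\, dm(\varphi)$ is an isometry from the space of odd finite signed Borel measures on $E$ onto $X^*$.
\end{fct}
\begin{proof}
  Uniqueness is due to Lusky \cite{Lusky}.
  That $X^*$ is an $L^1$ space and $E$ is dense can be found in \cite{LOS}; see also \cite{Lupini}.
  By Lazar \cite{Lazar}, when $X^*$ is an $L^1$ space, two probability measures on $E$ with the same barycentre have the same odd part.
  Together with Choquet's theorem, this gives the last assertion.
\end{proof}

\begin{lem}
  \label{lem:Induce}
  Let $X$ be a representation, and let $A \subseteq X$, $A' \supseteq A$ and $\eps$ be as above.
  There are an extension $Y \supseteq X$, separable if $X$ is, and a linear map $u\colon A' \to Y$ satisfying \eqref{eq:Gurarij}, such that every $G$-invariant element of $B(X)$ extends to a $G$-invariant element of $B(Y)$.
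\end{lem}
\begin{proof}
  Let $G$ act on $L^1(G,A) \subseteq L^1(G,A')$ by left translation.
  The map $q\colon L^1(G,A) \to X$ given by $qf = \int g f(g)\, dg$ is an equivariant contraction, and we let $Y$ be the pushout.
  Choose $e$ in the approximate identity whose support $V$ satisfies $\|gx - x\| \leq \eps\|x\|/2$ for $g \in V$ and $x \in A$.
  Let $uz$ be the class of the function $e \otimes z\colon g \mapsto e(g)z$.

  Only the lower bound in \eqref{eq:Gurarij} needs proof.
  We have $\|uz\| = \inf_f \bigl( \|qf\| + \|e \otimes z - f\|_1 \bigr)$, where $f \in L^1(G,A)$, and we may restrict to $\|f\|_1 \leq 2\|z\|$.
  For such $f$,
  \begin{gather*}
    \|qf\| \geq \Bigl\| \int_V f \Bigr\| - \eps\|z\| - \int_{G \setminus V} \|f\| \geq (1-\eps)\|z\| - \|e \otimes z - f\|_1,
  \end{gather*}
  as desired.
  If $\varphi \in B(X)$ is invariant, extend its restriction to $A$ to some $\psi \in B(A')$.
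  The invariant functional $f \mapsto \int \psi(f(g))\, dg$ agrees with $\varphi q$ on $L^1(G,A)$, so together with $\varphi$ it defines an invariant element of $B(Y)$.
\end{proof}

In the next two lemmas, $X$ is a representation on the Gurarij space.

\begin{lem}
  \label{lem:Free}
  Assume that $X$ is projectively faithful, and let $O_1,\ldots,O_m \subseteq B(X)$ be non-empty and open.
  Then there are $\theta_j \in O_j \cap E$ such that the map $(\pm,j,g) \mapsto \pm\theta_j g$ is injective.
\end{lem}
\begin{proof}
  Let $K \subseteq G \setminus \{1\}$ be compact.
  The set $N_K$ of all $\varphi \in B(X)$ such that $\varphi g = \pm\varphi$ for some $g \in K$ is closed.
  We show that it has empty interior.

  For each $g \in K$ there is $\sigma \in E$ with $\sigma g \neq \pm\sigma$.
  Otherwise, by density of $E$, the space $X^*$ would be the union of two eigenspaces, and $g$ would act as $\pm\id$.
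  By compactness of $K$, finitely many $\sigma_i \in E$, distinct up to sign, suffice for all $g \in K$.
  Let $\|\varphi\| < 1$, and consider $\varphi' = \varphi + \sum s_i\sigma_i$, represented by the odd measure $m'$.
  We can choose the $s_i$, arbitrarily small, so that for each $i$ the mass $|m'|(\{\sigma_i\})$ is positive and is shared by no atom other than $\pm\sigma_i$.
  If $\varphi'g = \pm\varphi'$, then $g$ preserves $|m'|$, by Fact~\ref{fct:Gurarij}, so $\sigma_i g = \pm\sigma_i$ for all $i$.
  Hence $\varphi' \notin N_K$.

  By the Baire category theorem, comeagrely many $\theta \in B(X)$ belong to $E$ and satisfy $\theta g \neq \pm\theta$ for all $g \neq 1$.
  Each set $\pm\theta G \subseteq E$ is a countable union of compact sets that miss the dense set $\{\|\varphi\| < 1\}$, so it is meagre.
  We may therefore choose the $\theta_j$ one after the other.
\end{proof}

We let $G$ and $L^1(G)$ act on bounded Borel functions on $E$ by $(h\eta)(\varphi) = \eta(\varphi h)$ and $(a\eta)(\varphi) = \int a(h)\eta(\varphi h)\, dh$.
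This extends the action on $X$, so a term $t$ over $X$ with coefficients in $L^1(G)$ can be evaluated at a tuple $\eta$ of such functions.
The function $t(\eta)$ is \emph{continuous along orbits}, that is, $g \mapsto t(\eta)(\varphi g)$ is continuous for every $\varphi$.
Let $\mathcal{O}$ denote the set of odd Borel functions $E \to [-1,1]$.
The following is a form of local reflexivity.

\begin{lem}
  \label{lem:Select}
  Let $t_1,\ldots,t_m$ be terms over $X$ with coefficients in $L^1(G)$, and let $r_j \geq 0$.
  Let $\ell\colon \mathcal{O}^n \to \bR^p$ be a map whose coordinates have the form $\eta \mapsto \sum_k \int \eta_k\, d\beta_k$, for finite signed Borel measures $\beta_k$ on $E$, and let $\omega \in \bR^p$.
  Assume that for every Borel probability measure $\mu$ on $E$ there is $\eta \in \mathcal{O}^n$ such that $\ell(\eta) = \omega$, and $|t_j(\eta)| \leq r_j$ $\mu$-almost everywhere for all $j$.

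  Then for every $\eps > 0$ there is $z \in X_1^n$ such that $\|\ell(z) - \omega\|_\infty \leq \eps$ and $\|t_j(z)\| \leq r_j + \eps$ for all $j$.
\end{lem}
\begin{proof}
  If not, then the convex sets $\{(t(z),\ell(z)) : z \in X_1^n\}$ and $\prod_j r_jX_1 \times \{\omega\}$ are at positive distance in $X^m \times \bR^p$.
  By the Hahn--Banach theorem and Fact~\ref{fct:Gurarij}, there are odd measures $m_j$ and $\alpha \in \bR^p$ such that the function
  \begin{gather*}
    \Phi(\eta) = \sum_j \int t_j(\eta)\, dm_j + \alpha \cdot \ell(\eta)
  \end{gather*}
  satisfies $\inf_{X_1^n} \Phi > \sum_j r_j\|m_j\| + \alpha \cdot \omega$.
  By Fubini's theorem, $\Phi(\eta) = \Phi(0) + \sum_k \int \eta_k\, d\zeta_k$ on $\mathcal{O}^n$, for finite signed measures $\zeta_k$ which we may replace by their odd parts.
  Using Fact~\ref{fct:Gurarij} again,
  \begin{gather*}
    \inf_{X_1^n} \Phi = \Phi(0) - \sum_k \|\zeta_k\| \leq \Phi(\eta) \qquad \text{for all } \eta \in \mathcal{O}^n.
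  \end{gather*}
  Apply the hypothesis to a measure $\mu$ with respect to which all the $m_j$ are absolutely continuous.
  We get $\eta$ with $\Phi(\eta) \leq \sum_j r_j\|m_j\| + \alpha \cdot \omega$, a contradiction.
\end{proof}

Let $\nu$ be a quasi-invariant Borel probability measure on $E$.
The group acts on $L^\infty(G \times E) = L^\infty(dg \otimes \nu)$ by $(hF)(g,\varphi) = F(h^{-1}g,\varphi h)$, and we identify $L^\infty(\nu)$ with the functions that do not depend on $g$.

\begin{dfn}
  The action of $G$ on $E$ is \emph{amenable} if for every such $\nu$ there is an equivariant projection of norm one $L^\infty(G \times E) \to L^\infty(\nu)$.
\end{dfn}

By Adams, Elliott and Giordano \cite{AEG}, this says that each $(E,\nu)$ is amenable in the sense of Zimmer \cite{Zimmer}.
In particular, it always holds when $G$ is amenable.
Recall also that a projection of norm one from an $L^\infty$ algebra onto a unital weak$^*$ closed subalgebra is linear over that subalgebra.

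\begin{prp}
  \label{prp:Sufficient}
  Let $X$ be a projectively faithful representation on the Gurarij space, such that the action on $E$ is amenable.
  Then $X$ is e.c.
\end{prp}
\begin{proof}
  Let $Y \supseteq X$, $y \in Y_1^n$, $t_j(v) = x_j + \sum_k a_{jk}v_k$ and $\eps$ be as in Lemma~\ref{lem:EC}(iv).
  Let $r_j = \|t_j(y)\| = \chi_j(t_j(y))$, where $\chi_j \in B(Y)$.

  We first take care of the lower bounds, on finitely many orbits.
  Let $p(g) = \max(0, 1 - |g|/R')$, where $R'$ is so large that the partition $(p,1-p)$ is as slow as Lemma~\ref{lem:Glue} requires.
  By Lemma~\ref{lem:Free}, there are $\theta_j \in E$ such that $(\pm,j,g) \mapsto \pm\theta_jg$ is injective, and $|x_l^{\theta_j} - x_l^{\chi_j}| \leq \eps$ on $V_{R'}$ for all $j,l$.
  For each $j$, apply Lemma~\ref{lem:Glue} to the functions $f_l = x_l^{\theta_j}$, associating $\chi_j$ with $p$, and a Hahn--Banach extension of $\theta_j$ with $1-p$.
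  Call the resulting functions $\eta_k^j$.
  On the invariant Borel set $\Omega = \bigcup_j \pm\theta_jG$, define Borel functions $\eta_k$ by $\eta_k(\pm\theta_jg) = \pm\eta_k^j(g)$.
  Then, for all $j$,
  \begin{gather}
    \label{eq:Orbits}
    |t_j(\eta)| \leq r_j + 2\eps \ \text{ on } \Omega, \qquad t_j(\eta)(\theta_j) \geq r_j - 2\eps.
  \end{gather}

  Now let $\mu$ be a probability measure on $E$.
  Take its product with a probability measure equivalent to $dg$, push it forward by $(\varphi,g) \mapsto \varphi g$, and symmetrise.
  The result is an even quasi-invariant measure $\nu$.
  By the Nachbin--Goodner extension theorem, the natural map $X \to L^\infty(\nu)$ extends to a contraction $T\colon Y \to L^\infty(\nu)$.
  For $y' \in Y$, the bounded weak$^*$ continuous function $g \mapsto gT(g^{-1}y')$ defines an element of $L^\infty(G \times E)$.
  This gives an equivariant contraction $Y \to L^\infty(G \times E)$, which on $X$ is still the natural map.
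  Compose it with an equivariant projection of norm one onto $L^\infty(\nu)$, and take odd parts.
  The image of $y$ is represented by some $\eta' \in \mathcal{O}^n$, and $|t_j(\eta')| \leq r_j$ $\nu$-almost everywhere.
  By continuity along orbits, the same holds $\mu$-almost everywhere.

  Extend $\eta$ by $\eta'$ outside $\Omega$.
  As $\Omega$ is invariant, we obtain $|t_j(\eta)| \leq r_j + 2\eps$ $\mu$-almost everywhere, and the values $t_j(\eta)(\theta_j)$ do not depend on $\mu$.
  Apply Lemma~\ref{lem:Select} with $\ell(\eta) = \bigl(\sum_k (a_{jk}\eta_k)(\theta_j)\bigr)_j$.
  By \eqref{eq:Orbits}, it yields $z \in X_1^n$ such that
  \begin{gather*}
    r_j - 3\eps \leq \theta_j(t_j(z)) \leq \|t_j(z)\| \leq r_j + 3\eps. \qedhere
  \end{gather*}
\end{proof}

\begin{prp}
  \label{prp:Necessary}
  Let $X$ be a separable e.c.\ representation.
  Then $X$ is a projectively faithful representation on the Gurarij space.
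  If $G$ is exact, then the action on $E$ is amenable.
\end{prp}
\begin{proof}
  By Lemmas~\ref{lem:Induce} and~\ref{lem:EC}(ii), we can satisfy \eqref{eq:Gurarij} in an ultrapower of $X$.
  As $A'$ is finite-dimensional, we can then satisfy it in $X$, with $2\eps$ in place of $\eps$.
  Since $I$ is projectively faithful and embeds in an ultrapower of $X$, the representation $X$ is projectively faithful.

  Assume that $G$ is exact, and let $\nu$ be quasi-invariant on $E$.
  We may take $\nu$ to be even: it is equivalent to the restriction of its symmetrisation to an essentially invariant set, and a projection of norm one restricts accordingly.
  Let $W \subseteq Z$ be the spaces of functions that are odd in $\varphi$, in $L^\infty(\nu)$ and in $L^\infty(G \times E)$ respectively.
  Each is dual to a representation, so $G$ and $L^1(G)$ act on it by weak$^*$ continuous operators, and $e_nF \to F$ in the weak$^*$ topology.
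  Let $W_c \subseteq Z_c$ be the closed spans of $L^1(G)W$ and $L^1(G)Z$.
  These are representations.
  For any ultrafilter $\cU$, taking weak$^*$ limits defines an equivariant contraction $Q\colon X^\cU \to W$.

  \emph{For some $\cU$, there is an embedding $J\colon W_c \to X^\cU$ with $QJ = \id$.}
  Let an index $i$ consist of a number $\eps > 0$, finitely many formal finite sums $\sum a_w w$, with $w \in W_1$ and $a_w \in L^1(G)$, and finitely many pairs $(w,f) \in W_1 \times L^1(\nu)$.
  Represent each $w$ that occurs by an element of $\mathcal{O}$.
  Consider the set of $\varphi$ such that, for each of the given sums, $|\sum a_w w| \leq \|\sum a_w w\|_{L^\infty(\nu)}$ on the entire orbit of $\varphi$.
  By continuity along orbits, it suffices to test this on a countable dense subset of $G$, so this symmetric invariant set is Borel and conull.
  Redefine the representatives to be zero outside it.
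  The inequalities now hold everywhere, so Lemma~\ref{lem:Select} provides $z_{w,i} \in X_1$ such that, for the given sums and pairs,
  \begin{gather*}
    \Bigl\| \sum a_w z_{w,i} \Bigr\| \leq \Bigl\| \sum a_w w \Bigr\|_{L^\infty(\nu)} + \eps, \qquad \Bigl| \int (z_{w,i} - w) f\, d\nu \Bigr| \leq \eps.
  \end{gather*}
  For all other $w$, let $z_{w,i} = 0$.
  Let $\cU$ be a cofinal ultrafilter on the directed set of indices.
  By the first inequality, $\sum a_w w \mapsto [\sum a_w z_{w,i}]$ is well defined, and extends to an equivariant contraction $J$.
  By the second, $QJ = \id$, so $J$ is isometric.

  \emph{There is an equivariant projection $P_1\colon Z \to W$ of norm one.}
  Amalgamate $Z_c$ with $X^\cU$ over $W_c$.
  By Theorem~\ref{thm:Main}, $X^\cU$ is e.c., so the amalgam embeds over $X^\cU$ in an ultrapower of $X^\cU$.
  The map $Q$ extends to this ultrapower, again by weak$^*$ limits.
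  By restriction, we obtain an equivariant contraction $P_0\colon Z_c \to W$ which is the identity on $W_c$.
  For $F \in Z$, let $P_1F$ be the weak$^*$ limit of $P_0(e_nF)$ along a fixed non-principal ultrafilter.
  Then $aP_1F = P_0(aF)$ for all $a \in L^1(G)$.
  It follows that
  \begin{gather*}
    aP_1(hF) = P_0\bigl((a * \delta_h)F\bigr) = a(hP_1F), \qquad aP_1w = aw \quad (w \in W).
  \end{gather*}
  As $a$ is arbitrary, $P_1$ is equivariant and is the identity on $W$.

  \emph{Passing from odd functions to all functions.}
  Choose an odd Borel function $u\colon E \to \{\pm1\}$.
  The spaces of even functions are $uW \subseteq uZ$, and $P_2F = uP_1(uF)$ is a projection of norm one $uZ \to uW$.
  It is therefore $uW$-linear, and consequently so is $P_1$.
  For $h \in G$, the function $u \cdot hu$ is even and takes values in $\{\pm1\}$.
  Hence replacing $u$ with $hu$ does not change $P_2$, which is thus equivariant.
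  The map $P = P_1 \oplus P_2$ is an equivariant projection of $L^\infty(G \times E) = Z \oplus uZ$ onto $L^\infty(\nu)$.
  Any $F$ can be written as $1_{\{u=1\}}F_+ + 1_{\{u=-1\}}F_-$, with $F_\pm$ even and $\|F_\pm\| \leq \|F\|$.
  Then $PF = 1_{\{u=1\}}P_2F_+ + 1_{\{u=-1\}}P_2F_-$, so $\|P\| = 1$.
\end{proof}

The two propositions together describe the separable models of the companion.

\begin{thm}
  \label{thm:Structure}
  Let $G$ be exact.
  A separable representation $X$ of $G$ is e.c.\ if and only if the following hold.
  \begin{enumerate}
  \item The underlying Banach space is the Gurarij space.
  \item No $g \neq 1$ acts as $\pm\id$.
  \item The action of $G$ on the extreme points of $B(X)$ is amenable.
  \end{enumerate}
\end{thm}

\begin{qst}
  Can a non-exact group have a representation satisfying all three conditions?
\end{qst}

\section{Amenable groups and compact groups}
\label{sec:Amenable}

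Among the actions of a countable amenable group on an atomless probability space, the existentially closed ones are the free ones (a result of Berenstein and Henson, see \cite{GST}).
For Banach spaces, the analogous statement characterises amenability.

\begin{thm}
  \label{thm:Amenable}
  The group $G$ is amenable if and only if every projectively faithful representation of $G$ on the Gurarij space is e.c.
  In this case, all these representations are elementarily equivalent, and their theory eliminates quantifiers.
\end{thm}
\begin{proof}
  An amenable group is exact and all its actions are amenable, so one direction and the last assertion follow from Theorems~\ref{thm:Main} and~\ref{thm:Structure}.

  For the converse, start with $\bR \oplus_1 L^1(G)$, where $G$ acts trivially on $\bR$ and by left translation on $L^1(G)$.
  It is projectively faithful, and has an invariant unit vector $x_0$ and an invariant functional $\varphi_0$ of norm one, with $\varphi_0(x_0) = 1$.
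  Over a separable space, the pairs $A \subseteq A'$ of given dimensions, presented with bases, form a separable family, and it suffices to solve \eqref{eq:Gurarij} for a dense set of them.
  Countably many applications of Lemma~\ref{lem:Induce} therefore produce an extension $X$ on the Gurarij space, to which $\varphi_0$ extends as an invariant functional of norm one.

  By hypothesis, $X$ is e.c.
  Amalgamate it with $I$, identifying $x_0$ with the constant function $1$, and embed the result over $X$ in some $X^\cU$.
  The functional $[x_i] \mapsto \lim_\cU \varphi_0(x_i)$ restricts to an invariant mean on $I$, so $G$ is amenable.
\end{proof}

For example, the theory of the Gurarij space with an automorphism has a model companion, even though the Gurarij space is unstable.
Every surjective linear isometry of the Gurarij space that has infinite order gives a model of it.

\begin{thm}
  \label{thm:Compact}
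  If $G$ is compact, then it has exactly one projectively faithful representation on the Gurarij space, up to isometric conjugacy.
  Otherwise it has continuum many, and even continuum many e.c.\ ones.
\end{thm}
\begin{proof}
  Let $G$ be compact.
  Such a representation exists by Proposition~\ref{prp:Necessary}, and any such $X$ is e.c.\ by Theorem~\ref{thm:Amenable}.
  We claim that if $A \subseteq X$ and $A' \supseteq A$ are finite-dimensional \emph{representations}, then \eqref{eq:Gurarij} has an equivariant solution.
  Indeed, by amalgamation, $A'$ embeds over $A$ in some $X^\cU$.
  Choosing equicontinuous representatives for a basis, we lift this embedding to linear maps $u_i\colon A' \to X$.
  Then $\|gu_ig^{-1} - u_i\| \to_\cU 0$ for each $g$, and by equicontinuity and compactness this holds uniformly in $g$.
  For $\cU$-many $i$, the average $\int gu_ig^{-1}\, dg$ with respect to normalised Haar measure, slightly rescaled, is as required.

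  Let $X^0$ and $X^1$ be two such representations.
  We run the back-and-forth of Kubi\'s and Solecki \cite{KS} equivariantly.
  Let $\eps_n = 2^{-n}$.
  We construct finite-dimensional subrepresentations $A_n \subseteq X^{n \bmod 2}$ with $A_n \subseteq A_{n+2}$, and equivariant contractions $f_n\colon A_n \to A_{n+1}$, such that
  \begin{gather*}
    \|f_nx\| \geq (1-\eps_n)\|x\|, \qquad \|f_{n+1}f_nx - x\| \leq (\eps_n + \eps_{n+1})\|x\|.
  \end{gather*}
  Start with $A_0 = 0$.
  Given $f_n$, as a map to the other space, choose $A_{n+1}$ to contain its range, as well as $A_{n-1}$ if $n \geq 1$.
  By the Peter--Weyl theorem, we can arrange that $\bigcup A_{2n}$ and $\bigcup A_{2n+1}$ be dense.
  Equip $A_n \oplus A_{n+1}$ with the invariant norm
  \begin{gather*}
    \|(x,y)\| = \inf_{v \in A_n} \bigl( \|x - v\| + \|y + f_nv\| + \eps_n\|v\| \bigr).
  \end{gather*}
  Both summands embed isometrically, and $\|(x,-f_nx)\| \leq \eps_n\|x\|$.
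  Apply the claim to $A_n \subseteq A_n \oplus A_{n+1}$ and $\eps_{n+1}$, and let $f_{n+1}$ be the restriction of the resulting map to $A_{n+1}$.
  This completes the construction.
  On $A_n$ we have
  \begin{gather*}
    f_{n+2} - f_n = f_{n+2}(\id - f_{n+1}f_n) + (f_{n+2}f_{n+1} - \id)f_n,
  \end{gather*}
  which has norm at most $3\eps_n$.
  Hence $(f_{2n})$ and $(f_{2n+1})$ converge, on dense subspaces, to maps which extend to mutually inverse isomorphisms between $X^0$ and $X^1$.

  Now assume that $G$ is not compact.
  Choose $g_n \in G$ such that the sets $V_1g_nV_1$ are pairwise disjoint, and a continuous $b\colon G \to [0,1]$, supported in $V_1$, with $b(1) = 1$.
  For $\sigma \subseteq \bN$, let $y_\sigma = \sum_{n \in \sigma} L_{g_n}b \in I$.
  Then $\|b + g_ny_\sigma\|$ equals $2$ if $n \in \sigma$, and is at most $1$ otherwise.
  Consequently, in any representation, embedded copies of the pairs $(b,y_\sigma)$ for distinct $\sigma$ are at distance at least $1/2$ from one another.
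  A separable representation can thus contain copies of only countably many of them.
  On the other hand, the subrepresentation generated by each pair has a separable e.c.\ extension.
  There are therefore continuum many non-isomorphic separable e.c.\ representations, and we conclude by Proposition~\ref{prp:Necessary}.
\end{proof}

\end{document}
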